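\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\Zo}{\Z_0^{\Sigma(1)}}
\newcommand{\tG}{\widetilde\Gamma}
\tikzset{bv/.style={draw,circle,fill=black,minimum size=5pt,inner sep=0pt},
         wv/.style={draw,circle,fill=white,minimum size=5pt,inner sep=0pt}}

\title{An elementary computation of the cluster modular group\\ of the dimer model}
\author{Claude}
\date{Autonomous unpublished manuscript}

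\begin{document}
\maketitle

\begin{abstract}
George and Inchiostro determined the (2-2) cluster modular group of the dimer model with Newton polygon $N$, confirming a conjecture of Fock and Marshakov. We give a short proof of their theorem that uses no spectral curves or toric geometry. The elements of the group are produced by sliding straight lines on the torus. Its relations are read off from two solutions of the three-term Pl\"ucker relation: the minors of a generic matrix, and a single soliton.
\end{abstract}

\section{Introduction}

The domino-shuffling algorithm \cite{EKLP} performs a local move at half of the faces of the square lattice and ends with the same lattice, carrying new weights. Other periodic bipartite graphs have shufflings of their own, and these form a group. Fock and Marshakov \cite[Section 7.3]{FM} proposed a description of this group, which was proved by George and Inchiostro \cite{GI}. Our aim is to prove it again by elementary means.

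Let $\Gamma$ be a minimal bipartite graph on a torus $\T$, with Newton polygon $N$, and let $H=H_1(\T,\Z)$. A \emph{cluster transformation} $t$ is a sequence of local moves and isotopies from $\Gamma$ to itself. It induces a birational map $\mu_t$ on the weights of $\Gamma$, and it is \emph{trivial} if $\mu_t$ is the identity. Cluster transformations modulo trivial ones form the \emph{(2-2) cluster modular group} $G_N$.

Index the sides $E_\rho$ of $N$ by the set $\Sigma(1)$ of rays of its normal fan, and write $|E_\rho|$ for their lattice lengths. In the universal cover, the zig-zag paths in the direction $E_\rho$ form a parallel family, which $t$ shifts by some number $f(\rho)$ of steps. The function $f$ belongs to the group $\Zo$ of integer functions with sum zero. It is well defined up to the subgroup $jH$ of shifts caused by deck translations, so we obtain a homomorphism
\[
\psi:\{\text{cluster transformations }\Gamma\to\Gamma\}\longrightarrow \Zo/jH .
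\]

\begin{theorem}[George and Inchiostro \cite{GI}; cf.\ Theorem \ref{thm:main}]\label{thm:intro}
Let $g$ be the number of interior lattice points of $N$. The homomorphism $\psi$ induces an isomorphism
\[
G_N\cong
\begin{cases}
\Zo/jH & \text{if } g>0,\\[2pt]
\Zo\big/\{f\in\Zo : |E_\rho| \text{ divides } f(\rho)\text{ for all }\rho\} & \text{if } g=0.
\end{cases}
\]
\end{theorem}

\begin{corollary}
The group $G_N$ is abelian. Its rank is $|\Sigma(1)|-3$ if $g>0$, and it is finite if $g=0$.
\end{corollary}

There are three statements to prove. For each one, we recall how it is obtained in \cite{GI} and say what we do instead.

\begin{enumerate}
\item \emph{$\psi$ is surjective.} In \cite{GI}, generators are constructed case by case using Thurston's theory of triple point diagrams. We attach a graph $\Gamma_c$ to a periodic arrangement of straight lines with offsets $c\in\R^{\Sigma(1)}$. Sliding the lines from $c$ to $c+f$ is a cluster transformation with shift $f$ (Section \ref{sec:surj}).

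\item \emph{If $\psi(t)=0$, then $t$ is trivial.} In \cite{GI}, this rests on Fock's theorem that the spectral transform is birational. We work in the universal cover, where any finitely many face weights can be parametrized by the minors of a generic matrix. A minor depends only on the position of a face among the zig-zag paths, so it does not depend on the moves used to reach that face (Section \ref{sec:kernel}).

\item \emph{If $g>0$ and $t$ is trivial, then $\psi(t)=0$.} In \cite{GI}, this rests on a theorem about restricting line bundles from a toric surface to a generic curve, whose proof uses the classification of surfaces with many reducible hyperplane sections. We test $t$ on one explicit family of weights with a parameter $u$, on which it acts by $u\mapsto\lambda u$ (Section \ref{sec:soliton}).
\end{enumerate}

Beyond the basic facts about minimal graphs recalled in Section \ref{sec:background}, we use only the word property of the symmetric group and the three-term Pl\"ucker relation.

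\paragraph{Earlier work.}
The graphs $\Gamma_c$ are periodic versions of the double wiring diagrams of Fomin and Zelevinsky \cite{FZ}. Such graphs on a torus appear in \cite{FM}, and Galashin and George \cite{GG} use them, under the name of affine plabic fences, to classify graphs up to moves. The idea of generating shufflings by moving a continuous parameter is found in the work of Eager and Franco \cite{EF}, who translate a zonotope.

The weights in Section \ref{sec:plucker} have the form discovered by Fock \cite{F}, and Lemma \ref{lem:fock} is the computation in his Proposition 1, with a Pl\"ucker relation in place of Fay's identity. Boutillier, Cimasoni and de Tili\`ere \cite{BCT} observed that such a three-term identity is all the computation needs. Labelling faces by Pl\"ucker coordinates goes back to Postnikov \cite{P} and Scott \cite{S}, and Lemma \ref{lem:indep} is a variant of the independence of chamber minors \cite{BFZ,FZ}. A statement analogous to (2), for graphs in a disc, is proved by another method in \cite{AGGR}. The family used in (3) is the one-soliton solution of Hirota's equation \cite{H}, that is, Fock's formula on a rational curve with one node. The recent preprint \cite{Tau} also concerns tau functions in the dimer model; we have not seen its text and cannot compare. Our contribution is to show that these elementary ingredients suffice for Theorem \ref{thm:intro}.

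\section{Background}\label{sec:background}

\paragraph{Notation.}
We identify $\T$ with $H_\R/H$, where $H_\R=H\otimes\R$, and write $\langle\cdot,\cdot\rangle$ for the intersection form. The convex integral polygon $N\subset H_\R$ has non-empty interior. Its sides $E_\rho$ are regarded as vectors, oriented counterclockwise. The linear form $\ell_\rho=\langle E_\rho,\cdot\rangle$ increases to the left of $E_\rho$, and $\sum_\rho\ell_\rho=0$. Put $j=(\ell_\rho)_\rho:H_\R\hookrightarrow\R^{\Sigma(1)}$, so that $jH\subset\Zo$.

\subsection{Combinatorial objects}

The material in this subsection and the next comes from \cite{GK}.

\paragraph{Minimal graphs.}
Let $\Gamma$ be a bipartite graph in $\T$ whose faces are discs, and let $\tG$ be its lift to the plane $H_\R$. A \emph{zig-zag path} takes the sharpest left turn at each white vertex and the sharpest right turn at each black one. We call the zig-zag paths of $\tG$ \emph{strands}. They are drawn through the midpoints of edges, with black vertices on their left and white vertices on their right, so that two strands cross on each edge.

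The graph is \emph{minimal} if no strand is closed or crosses itself, and no two strands pass through two of their crossings in the same order. It has \emph{Newton polygon} $N$ if its set $Z$ of zig-zag paths consists, for each $\rho$, of $|E_\rho|$ paths $\alpha$ with homology class $[\alpha]=E_\rho/|E_\rho|$. These paths and their lifts are said to have \emph{direction} $\rho$. Strands with the same direction are disjoint, since one crossing would be repeated periodically along both. From now on all graphs are minimal with Newton polygon $N$.

\paragraph{Elementary transformations.}
These are the \emph{spider move} of Figure \ref{fig:spider}, and the shrinking of a $2$-valent white vertex together with its inverse. The four white vertices of a spider move need not be distinct in $\T$. An elementary transformation preserves minimality and identifies the faces, and the strands, of the two graphs. Everything below remains valid if one may also shrink $2$-valent black vertices.

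\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.35,font=\small]
\begin{scope}
\node[wv,label=below:$w_1$] (w1) at (0,-1) {};
\node[wv,label=right:$w_2$] (w2) at (1,0) {};
\node[wv,label=above:$w_3$] (w3) at (0,1) {};
\node[wv,label=left:$w_4$] (w4) at (-1,0) {};
\node[bv] (p) at (.45,0) {}; \node[bv] (q) at (-.45,0) {};
\draw (w1)--(p)--(w3)--(q)--(w1) (p)--(w2) (q)--(w4);
\node at (0,0) {$X$};
\node at (.8,-.7) {$F_{12}$}; \node at (.8,.7) {$F_{23}$};
\node at (-.8,.7) {$F_{34}$}; \node at (-.8,-.7) {$F_{41}$};
\end{scope}
\draw[<->] (1.9,0)--(2.6,0);
\begin{scope}[xshift=4.5cm]
\node[wv,label=below:$w_1$] (w1) at (0,-1) {};
\node[wv,label=right:$w_2$] (w2) at (1,0) {};
\node[wv,label=above:$w_3$] (w3) at (0,1) {};
\node[wv,label=left:$w_4$] (w4) at (-1,0) {};
\node[bv] (p) at (0,.45) {}; \node[bv] (q) at (0,-.45) {};
\draw (w2)--(p)--(w4)--(q)--(w2) (p)--(w3) (q)--(w1);
\node at (0,0) {$X^{-1}$};
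\node at (.8,-.7) {$F_{12}$}; \node at (.8,.7) {$F_{23}$};
\node at (-.8,.7) {$F_{34}$}; \node at (-.8,-.7) {$F_{41}$};
\end{scope}
\end{tikzpicture}
\caption{The spider move.}\label{fig:spider}
\end{figure}

\begin{theorem}[Goncharov and Kenyon {\cite[Theorem 2.5]{GK}}]\label{thm:gk}
Any two minimal graphs with Newton polygon $N$ are connected by elementary transformations and isotopies.
\end{theorem}

This theorem is the reason that $G_N$ depends only on $N$. We use it only to choose a convenient base graph.

\subsection{The dimer model}

\paragraph{Weights.}
The space of weights is $\mathcal L_\Gamma=H^1(\Gamma,\C^*)$. Given weights on edges, the weight of a cycle is their product, with exponent $+1$ for edges traversed from black to white and $-1$ for the others. The \emph{face weight} $X_F$ is the weight of the counterclockwise boundary $\partial F$.

The cycles $\partial F$ span the kernel of $H_1(\Gamma,\Z)\to H$, and their only relation is $\sum_F\partial F=0$. Hence the face weights are arbitrary subject to $\prod_F X_F=1$, and
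\begin{equation}\label{eq:span}
\text{face boundaries and zig-zag paths together span } H_1(\Gamma,\Q).
\end{equation}

\paragraph{The conjugated surface.}
Gluing a disc to $\Gamma$ along every zig-zag path gives a closed oriented surface of genus $g$. In particular, distinct zig-zag paths have distinct classes in $H_1(\Gamma,\Z)$, and they span this group if $g=0$. The intersection form of the surface gives a form $\epsilon$ on $H_1(\Gamma,\Z)$. It has the zig-zag paths in its kernel, and it is non-zero if $g>0$. Its value $\epsilon(F,F')$ on two face boundaries counts the edges of $\partial F$ with $F'$ on the other side, with sign $+$ if $\partial F$ runs from black to white and $-$ otherwise (see also \cite[Section 2]{F}). We use the same notation for this count in $\tG$.

\paragraph{Mutations.}
Isotopies, shrinkings and expansions carry the weights of all cycles along unchanged. A spider move at a face of weight $X$ multiplies the weight of each cycle by a monomial in $X$ and $1+X$, and it preserves the weights of zig-zag paths. On the faces of Figure \ref{fig:spider} it acts by
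\begin{equation}\label{eq:mut}
X\mapsto X^{-1},\qquad
X_{F}\mapsto
\begin{cases}
X_F\,(1+X) & \text{for } F=F_{12},F_{34},\\
X_F\,(1+X^{-1})^{-1} & \text{for } F=F_{23},F_{41}.
\end{cases}
\end{equation}
A face that occurs in several positions receives one factor for each, and all other face weights are unchanged. (The opposite orientation convention inverts all weights and gives the same group.) Composing these maps along a cluster transformation $t$ gives $\mu_t$. Note that $\mu_t$ is regular at positive weights and preserves positivity.

\subsection{Markings and the homomorphism $\psi$}

Name the strands of direction $\rho$ by the pairs $(\rho,k)$, $k\in\Z$, in order from right to left. Translation by $\gamma\in H$ takes $(\rho,k)$ to $(\rho,k+\ell_\rho(\gamma))$. So two strands of direction $\rho$ lie over the same zig-zag path exactly when their numbers are congruent modulo $|E_\rho|$.

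The \emph{label} $I(v)$ of a face or vertex $v$ of $\tG$ is the set of names of the strands that have $v$ on their left. It has the form $\{(\rho,k):k\le d_\rho(v)\}$ for a vector $d(v)\in\Z^{\Sigma(1)}$. Consider an edge $e$ oriented from its black end $b$ to its white end $w$, with the face $F$ on its left and $F'$ on its right. If the two strands crossing on $e$ are suitably called $\alpha$ and $\beta$, then
\begin{equation}\label{eq:edge}
I(F)=I(w)\sqcup\{\alpha\},\qquad I(F')=I(w)\sqcup\{\beta\},\qquad I(b)=I(w)\sqcup\{\alpha,\beta\}.
\end{equation}
It follows that $\sum_\rho d_\rho(F)$ is the same for all faces. A naming for which this sum is zero is a \emph{marking}.

Lift a cluster transformation $t:\Gamma\to\Gamma$ to the plane, and let the strands keep their names as they move. This transports a marking of $\Gamma$ to another marking. Hence the strand $(\rho,k)$ ends in the original position of $(\rho,k+f(\rho))$, for some $f\in\Zo$ that we call the \emph{shift} of $t$. In the transported marking, $d(F)$ is replaced by $d(F)-f$.

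Composing the lift with translation by $\gamma\in H$ adds $j(\gamma)$ to $f$. The class $\psi(t)$ of $f$ in $\Zo/jH$ is therefore well defined, and $\psi$ is the homomorphism of Fock and Marshakov. Conjugation by a sequence of moves from $\Gamma$ to another graph affects neither shifts nor triviality. By Theorem \ref{thm:gk}, it suffices to prove Theorem \ref{thm:intro} for one graph $\Gamma$.

\section{Surjectivity of $\psi$}\label{sec:surj}

\subsection{A graph built from straight lines}

Choose a linear form $x$ on $H_\R$ that is injective on $H$. Split $\Sigma(1)$ into $\Sigma^+$ and $\Sigma^-$ according to the sign of $x(E_\rho)$, and put
\[
y=\sum_{\rho\in\Sigma^+}\ell_\rho=-\sum_{\rho\in\Sigma^-}\ell_\rho .
\]
Then $(x,y)$ are positively oriented coordinates, and $y(H)\subset\Z$. We draw $x$ as increasing to the east and $y$ as increasing upwards.

\paragraph{Lines and chambers.}
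For $c\in\R^{\Sigma(1)}$, consider the lines
\[
L_{\rho,k}=\{\ell_\rho=c_\rho+k\},\qquad \rho\in\Sigma(1),\ k\in\Z,
\]
oriented by $E_\rho$. They form two $H$-periodic arrangements, the eastbound one ($\rho\in\Sigma^+$) and the westbound one ($\rho\in\Sigma^-$). We treat the two separately: a \emph{chamber} is a complementary region of one arrangement, and a \emph{crossing} is a pair of intersecting lines in one arrangement.

Call $c$ \emph{generic} if all crossings have different $x$-coordinates. Two crossings with the same pair of directions differ by a non-zero rational vector, so their $x$-coordinates always differ. For two crossings with different pairs of directions, equality is a non-trivial affine condition on $c$. Thus only countably many hyperplanes are excluded, and generic $c$ are dense.

Give the chambers of the two arrangements the \emph{heights}
\[
h^\pm(p)=\pm\sum_{\rho\in\Sigma^\pm}\lfloor \ell_\rho(p)-c_\rho\rfloor .
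\]
Going upwards, $h^\pm$ increases by one at each line of its arrangement. Also, $h^\pm(p+\gamma)=h^\pm(p)+y(\gamma)$ for $\gamma\in H$. We say that a line is \emph{at level $k$} over a given value of $x$ if it separates chambers of heights $k-1$ and $k$ there.

\paragraph{The fence.}
Let $c$ be generic. Draw the horizontal \emph{rails} $y=k$, $k\in\Z$. At each crossing point $p$, two lines exchange two consecutive levels $k$ and $k+1$; draw the \emph{rung} $\{x(p)\}\times[k,k+1]$. For an eastbound crossing, colour its lower end white and its upper end black. For a westbound crossing, use the opposite colours. The result is an $H$-periodic trivalent graph, the \emph{fence}.

Since $N$ has at least three sides, one arrangement has two directions, and its chambers are bounded. So each strip $k<y<k+1$ contains rungs from that arrangement arbitrarily far to the east and west. Hence all faces are bounded rectangles, and every rail has black vertices arbitrarily far in both directions.

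To make the fence bipartite, contract the edges with two white ends and put a white vertex on each edge with two black ends. This changes neither the faces nor the course of the zig-zag paths. Call the result $\tG_c$, and call its quotient $\Gamma_c$. Black and white vertices now alternate along the rails, so $\Gamma_c$ has an even number of vertices.

A face $F$ in the strip $k<y<k+1$ determines two chambers $C^+(F)$ and $C^-(F)$, one from each arrangement. They are the chambers of height $k$ lying over the $x$-range of $F$.

\begin{lemma}\label{lem:fence}
The graph $\Gamma_c$ is minimal with Newton polygon $N$, and its strands correspond to the lines $L_{\rho,k}$. Naming them accordingly is a marking, in which
\begin{equation}\label{eq:chamber}
d_\rho(F)=\lfloor\ell_\rho(p)-c_\rho\rfloor\qquad\text{for }\rho\in\Sigma^\pm,\ p\in C^\pm(F).
\end{equation}
Distinct faces of $\tG_c$ have distinct labels.
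\end{lemma}

\begin{proof}
By the turning rule, a zig-zag path heading east along a rail takes each rung that comes from an eastbound crossing, ignores the others, and continues east. So it follows an eastbound line, in the sense that it runs on the rail $y=k$ while the line is at level $k$. Likewise, a path heading west follows a westbound line. These paths use every edge in both directions, so they are all the strands, and the Newton polygon is $N$.

No strand meets itself. Two strands heading the same way share an edge only where their lines cross, so at most once. Two strands heading opposite ways visit their common edges in opposite orders. Hence $\Gamma_c$ is minimal.

A face $F$ is to the left of a strand exactly when the corresponding chamber $C^\pm(F)$ is to the left of the line. This gives \eqref{eq:chamber}, and $\sum_\rho d_\rho(F)=h^+-h^-=0$. Finally, $d(F)$ determines the two chambers. These determine $F$: its strip is given by their height, and its $x$-range is the intersection of their $x$-ranges.
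\end{proof}

\subsection{Proof of surjectivity}

\begin{theorem}\label{thm:surj}
Let $c$ be generic. Every $f\in\Zo$ is the shift of a cluster transformation $\Gamma_c\to\Gamma_c$.
\end{theorem}

Call two marked graphs \emph{equivalent} if some sequence of elementary transformations and isotopies takes one to the other, marking included.

\begin{lemma}\label{lem:local}
Every $c\in\R^{\Sigma(1)}$, generic or not, has a neighbourhood in which all generic points give equivalent marked graphs.
\end{lemma}

\begin{proof}
Whenever $r\ge2$ lines of one arrangement for $c$ meet at a point $p$, they occupy $r$ consecutive levels on either side of $p$. Draw the vertical segment over $x(p)$ that spans the corresponding rails. There are finitely many such segments modulo $H$. A vertical line contains at most one translate of each, because $x$ is injective on $H$. So the components of their union are compact vertical segments, and we can enclose these components in a periodic family of disjoint small rectangles.

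For generic $c'$ close to $c$, all rungs lie in the rectangles. Outside the rectangles, the lines followed along each rail are the same as for $c$.

Inside a rectangle, read the rungs from west to east. Write $s_k$ or $\bar s_k$ for a rung in the strip $k<y<k+1$ that comes from an eastbound or a westbound crossing, respectively. We obtain a word in the Coxeter generators of a product of two symmetric groups. The element that it represents depends only on $c$, and the word is reduced because two lines cross at most once. By the word property \cite[Theorem 3.3.1]{BB}, any two reduced words for one element are connected by commutation and braid relations. We realize each relation inside the rectangle.
\begin{enumerate}
\item Exchanging two rungs with no rail in common is an isotopy.
\item The rungs $s_k$ and $\bar s_{k\pm1}$ have ends of the same colour on their common rail. If these ends are white, exchanging the rungs does not change the bipartite graph. If they are black, shrink the white vertex between them and expand it the other way.
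\item The relation $s_k\bar s_k=\bar s_ks_k$ is the spider move at the face between the two rungs.
\item The relation $s_ks_{k+1}s_k=s_{k+1}s_ks_{k+1}$ is a spider move followed by a shrinking and an expansion, as in Figure \ref{fig:braid}. A half-turn of the figure gives the barred relation.
\end{enumerate}
The strands are unchanged outside the rectangles, so they keep their names.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.95]
\begin{scope}
\node[wv] (u) at (1.5,0) {}; \node[wv] (l) at (0,1) {}; \node[wv] (r) at (3,1) {};
\node[wv] (L) at (0,2) {}; \node[wv] (R) at (3,2) {}; \node[wv] (m) at (1.5,1) {};
\node[bv] (a) at (.75,1) {}; \node[bv] (b) at (2.25,1) {}; \node[bv] (c) at (1.5,2) {};
\draw (0,0)--(u)--(3,0) (l)--(a)--(m)--(b)--(r) (a)--(u)--(b) (m)--(c) (L)--(c)--(R);
\end{scope}
\draw[->] (3.5,1)--(4.3,1);
\begin{scope}[xshift=4.8cm]
\node[wv] (u) at (1.5,0) {}; \node[wv] (l) at (0,1) {}; \node[wv] (r) at (3,1) {};
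\node[wv] (L) at (0,2) {}; \node[wv] (R) at (3,2) {}; \node[wv] (m) at (1.5,1.6) {};
\node[bv] (a) at (1.5,.55) {}; \node[bv] (b) at (1.5,1.2) {}; \node[bv] (c) at (1.5,2) {};
\draw (0,0)--(u)--(3,0) (l)--(a)--(r)--(b)--(l) (a)--(u) (b)--(m)--(c) (L)--(c)--(R);
\end{scope}
\draw[->] (8.3,1)--(9.1,1);
\begin{scope}[xshift=9.6cm]
\node[wv] (u) at (1.5,0) {}; \node[wv] (l) at (0,1) {}; \node[wv] (r) at (3,1) {};
\node[wv] (L) at (0,2) {}; \node[wv] (R) at (3,2) {}; \node[wv] (m) at (1.5,2) {};
\node[bv] (a) at (1.5,1) {}; \node[bv] (b) at (.75,2) {}; \node[bv] (c) at (2.25,2) {};
\draw (0,0)--(u)--(3,0) (l)--(a)--(r) (a)--(u) (l)--(b) (r)--(c) (L)--(b)--(m)--(c)--(R);
\end{scope}
\end{tikzpicture}
\caption{From $s_ks_{k+1}s_k$ to $s_{k+1}s_ks_{k+1}$.}\label{fig:braid}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thm:surj}]
Cover the segment from $c$ to $c+f$ by finitely many of the neighbourhoods of Lemma \ref{lem:local}. Since generic points are dense, $\Gamma_c$ and $\Gamma_{c+f}$ are equivalent as marked graphs.

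The lines for $c+f$ are the lines for $c$, except that the line now named $(\rho,k)$ was formerly named $(\rho,k+f(\rho))$. The heights $h^+$ and $h^-$ both drop by the same integer $\sum_{\Sigma^+}f=-\sum_{\Sigma^-}f$. So a vertical translation takes $\tG_{c+f}$ to $\tG_c$, and it takes the strand $(\rho,k)$ to the strand $(\rho,k+f(\rho))$. Following the equivalence by this isotopy gives a cluster transformation with shift $f$.
\end{proof}

\section{Trivial cluster transformations}\label{sec:trivial}

In this section the base graph is $\Gamma=\Gamma_c$ for a fixed generic $c$, marked as in Lemma \ref{lem:fence}. The intermediate graphs of a cluster transformation are arbitrary minimal graphs. We fix the label $I_0$ of one face of $\tG$.

\subsection{Weights from the Pl\"ucker relation}\label{sec:plucker}

\begin{definition}
A \emph{Pl\"ucker pair} over a field consists of two functions:
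\begin{itemize}
\item a skew-symmetric function $\eta(\alpha,\beta)$ of two strand names, which is non-zero when the directions differ;
\item a nowhere zero function $\tau$, defined on some collection of sets of strand names.
\end{itemize}
For every set $J$ and distinct names $\alpha_1,\dots,\alpha_4\notin J$, we require the quantities $\omega_{ik}=\eta(\alpha_i,\alpha_k)\,\tau(J\cup\{\alpha_i,\alpha_k\})$ to satisfy
\begin{equation}\label{eq:plucker}
\omega_{13}\,\omega_{24}=\omega_{12}\,\omega_{34}+\omega_{14}\,\omega_{23}
\end{equation}
whenever all six are defined.
\end{definition}

On the lift of any marked graph, write $\tau(F)$ for $\tau(I(F))$. Give the edge $e$ of \eqref{eq:edge} the weight
\[
A(e)=\frac{\eta(\alpha,\beta)}{\tau(F)\,\tau(F')} .
\]
For a face $F$ with $2n$ sides, let $X_F(\tau)$ be $(-1)^{n+1}$ times the $A$-weight of $\partial F$. The factors $\tau(F)$ cancel, and so
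\begin{equation}\label{eq:XF}
X_F(\tau)=\kappa_F\prod_{F'}\tau(F')^{-\epsilon(F,F')},
\end{equation}
where $\kappa_F\neq0$ does not involve $\tau$.

\begin{lemma}[after Fock {\cite[Proposition 1]{F}}]\label{lem:fock}
An elementary transformation of marked graphs takes the face weights $X_F(\tau)$ of the first graph to the face weights $X_F(\tau)$ of the second. In a spider move, the factor $1+X$ is non-zero.
\end{lemma}

The statement is local. To apply it to one face, we need $\tau$ to be defined only on that face, its neighbours and their neighbours, before and after the move.

\begin{proof}
The two edges at a $2$-valent vertex border the same two faces, with left and right exchanged. Their weights therefore differ by a sign. Together they contribute $-1$ to each of these faces, which is exactly the change in $(-1)^{n+1}$ when they are removed.

Now consider Figure \ref{fig:spider}. Three strands pass around a trivalent black vertex, and they cross pairwise. By \eqref{eq:edge}, there are therefore a set $J$ and strands $\alpha_1,\dots,\alpha_4$ with $I(w_i)=J\sqcup\{\alpha_i\}$. Any two of these strands cross before or after the move, so their directions differ, and $\omega_{ik}\ne0$ for $i\neq k$.

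At a black vertex with neighbours $w_i,w_k,w_l$ in counterclockwise order, the face between $w_i$ and $w_k$ has label $J\cup\{\alpha_i,\alpha_k\}$. Hence the edges to $w_i,w_k,w_l$ have weights
\[
\omega_{kl},\qquad \omega_{li},\qquad \omega_{ik},
\]
up to a common factor. This factor is the inverse of the product of the three surrounding values of $\tau$, and it cancels from all face weights. The central face thus has weight
\[
X=-\frac{\omega_{12}}{\omega_{23}}\cdot\frac{\omega_{34}}{\omega_{41}}
\quad\text{before the move, and}\quad
-\frac{\omega_{23}}{\omega_{34}}\cdot\frac{\omega_{41}}{\omega_{12}}=X^{-1}
\quad\text{after it.}
\]
By \eqref{eq:plucker},
\[
1+X=\frac{\omega_{13}\,\omega_{24}}{\omega_{14}\,\omega_{23}}\neq0,\qquad
1+X^{-1}=\frac{\omega_{13}\,\omega_{24}}{\omega_{12}\,\omega_{34}} .
\]

The boundary of $F_{12}$ runs from $w_2$ to $w_1$ through one black vertex. This part contributes $\omega_{23}/\omega_{31}$ before the move and $\omega_{24}/\omega_{41}$ after it, so the weight is multiplied by $1+X$. The boundary of $F_{23}$ runs from $w_3$ to $w_2$. It contributes $\omega_{31}/\omega_{12}$ before and $\omega_{34}/\omega_{42}$ after, so the weight is multiplied by $(1+X^{-1})^{-1}$. A half-turn handles $F_{34}$ and $F_{41}$. This is \eqref{eq:mut}.
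\end{proof}

\subsection{The kernel of $\psi$ acts trivially}\label{sec:kernel}

\begin{proposition}\label{prop:kernel}
If $\psi(t)=0$, then $t$ is trivial.
\end{proposition}

The proof uses a Pl\"ucker pair that is not periodic. Order the strand names totally, and let $\eta(\alpha,\beta)=1$ for $\alpha<\beta$. Let $S$ be a finite set of names, and put $n=|I_0\cap S|$. For $\alpha\in S$, let $v_\alpha$ be a column of $n$ indeterminates over $\C$. For each set $I$ that agrees with $I_0$ outside $S$ and has $n$ elements in $S$, put
\[
\tau_S(I)=\det(v_\alpha)_{\alpha\in I\cap S},
\]
with the columns in increasing order. Any finite collection of face labels of marked graphs lies in the domain of $\tau_S$ once $S$ is large enough. We have
\[
\omega_{ik}=\sigma_i\sigma_k\det\bigl(v_{\alpha_i},v_{\alpha_k},(v_\beta)_{\beta\in J\cap S}\bigr),
\]
where $\sigma_i$ is $-1$ raised to the number of elements of $J\cap S$ below $\alpha_i$. So \eqref{eq:plucker} is the usual three-term Pl\"ucker relation.

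\begin{lemma}\label{lem:indep}
Let $F_1,\dots,F_r$ be distinct faces of $\tG$. If $\tau_S$ is defined on them and on their neighbours, then $X_{F_1}(\tau_S),\dots,X_{F_r}(\tau_S)$ are algebraically independent over $\C$.
\end{lemma}

\begin{proof}
We picture the faces as rectangles in the fence, and number them so that their eastern rungs have increasing $x$-coordinates. By induction, it is enough to show that the last weight is transcendental over the field generated by the others.

Let $F^+$ be the face beyond the eastern rung of $F_r$. This rung comes from the crossing point $p$ of two lines $\alpha,\beta$, which we name so that
\[
I(F^+)=(I(F_r)\setminus\{\alpha\})\cup\{\beta\}.
\]
For $z\in\C$, consider the field automorphism $v_\beta\mapsto v_\beta+zv_\alpha$. It sends $\tau_S(F^+)$ to $\tau_S(F^+)\pm z\,\tau_S(F_r)$, and it fixes $\tau_S(F)$ unless $I(F)$ contains $\beta$ but not $\alpha$.

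If $I(F)$ contains $\beta$ but not $\alpha$, then the relevant chamber of $F$ lies in the same sector of the two lines as that of $F^+$. This is the sector opening to the east of $p$, so $F$ lies in the half-plane $x>x(p)$. By genericity, $F^+$ is the only face in this half-plane that neighbours one of $F_1,\dots,F_r$, and it neighbours only $F_r$ among them. Moreover $\epsilon(F_r,F^+)=\pm1$.

By \eqref{eq:XF}, our automorphisms therefore fix the first $r-1$ weights and move the last through infinitely many values. So the last weight is not algebraic over the others.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kernel}]
Choose the lift of $t$ with shift $0$, so that the final marked graph is the initial one. Fix a face $F$ of $\tG$. Applying \eqref{eq:mut} in the plane expresses the final weight of $F$ as a subtraction-free rational function $R$ of finitely many initial face weights $X_{F_1},\dots,X_{F_r}$. We treat these as independent variables and take $F_1=F$.

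Only finitely many faces of the intermediate graphs enter this computation. For large $S$, Lemma \ref{lem:fock} therefore applies at every step, and it gives
\[
R\bigl(X_{F_1}(\tau_S),\dots,X_{F_r}(\tau_S)\bigr)=X_{F_1}(\tau_S).
\]
By Lemma \ref{lem:indep}, $R=X_{F_1}$ identically. Substituting periodic weights, we see that $\mu_t$ fixes every face weight.

It also fixes the weight of every zig-zag path, because the shift is $0$. By \eqref{eq:span}, it then fixes some positive power of the weight of every cycle. Since $\mu_t$ preserves positivity, it is the identity on positive weights, and these are Zariski dense in $\mathcal L_\Gamma$.
\end{proof}

\subsection{Detecting non-trivial transformations}\label{sec:soliton}

Let $t$ be a cluster transformation with shift $f$.

\begin{lemma}\label{lem:zigzag}
If $t$ is trivial, then $|E_\rho|$ divides $f(\rho)$ for all $\rho$. If $g=0$, the converse holds.
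\end{lemma}

\begin{proof}
The map $\mu_t$ permutes the weights of the zig-zag paths in the same way that $t$ permutes $Z$. These weights are distinct functions on $\mathcal L_\Gamma$, and they are all fixed exactly when the divisibility condition holds. If $g=0$, they determine the point of $\mathcal L_\Gamma$.
\end{proof}

\begin{proposition}\label{prop:soliton}
If $g>0$ and $t$ is trivial, then $\psi(t)=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: a parameter for each zig-zag path.}
Define $\iota:H\to\Z^Z$ by $\iota(\gamma)=(\langle[\alpha],\gamma\rangle)_{\alpha\in Z}$. Each $[\alpha]$ is primitive, so the first invariant factor of $\iota$ is $1$. Since $H$ has rank two, the torsion of $\Z^Z/\iota H$ is cyclic. This group therefore embeds in $\C^*$, and we can choose a homomorphism
\[
q:\Z^Z\to\C^*\qquad\text{with kernel exactly }\iota H.
\]
For a strand $\alpha$, let $\delta_\alpha\in\Z^Z$ be the basis vector of the zig-zag path below it, and put $q_\alpha=q(\delta_\alpha)$.

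If $\alpha$ and $\beta$ have different directions, then $q_\alpha\ne q_\beta$. Otherwise $\delta_\alpha-\delta_\beta=\iota(\gamma)$ for some $\gamma\in H$, so the integral form $\langle\cdot,\gamma\rangle$ has total variation $2$ around the boundary of $N$. Then $N$ lies between two consecutive integer level lines of this form, which contradicts $g>0$.

\smallskip
\emph{Step 2: a parameter for each face.}
For a set $I$ differing from $I_0$ in finitely many elements, put
\[
D(I)=\sum_{\alpha\in I\setminus I_0}\delta_\alpha-\sum_{\alpha\in I_0\setminus I}\delta_\alpha\in\Z^Z,
\qquad q_I=q(D(I)),\qquad q_F=q_{I(F)}.
\]
Translating a face by $\gamma\in H$ adds $\iota(\gamma)$ to $D$, so $q_F$ is $H$-periodic. Conversely, suppose that $q_F=q_{F'}$. Then $F'$ and some $H$-translate of $F$ have the same $D$. Summing the coordinates of $D$ in each direction, we see that they have the same $d$, so they coincide by Lemma \ref{lem:fence}. Thus distinct faces of $\Gamma$ have distinct values $q_F$.

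\smallskip
\emph{Step 3: the soliton.}
Over $\C(u)$, put
\[
\eta(\alpha,\beta)=q_\alpha-q_\beta,\qquad \tau(I)=1+u\,q_I .
\]
This is a Pl\"ucker pair, because the $\omega_{ik}$ are the $2\times2$ minors of a single matrix. Indeed, with $u'=u\,q_J$,
\[
(q_\alpha-q_\beta)(1+u'q_\alpha q_\beta)=
\det\begin{pmatrix} q_\alpha & q_\beta\\ 1-u'q_\alpha^2 & 1-u'q_\beta^2\end{pmatrix}.
\]
The resulting face weights are periodic. By \eqref{eq:XF}, they are
\begin{equation}\label{eq:soliton}
X_F(u)=\kappa_F\prod_{F'}(1+u\,q_{F'})^{-\epsilon(F,F')},
\end{equation}
where $F$ and $F'$ now denote faces of $\Gamma$.

In the product of all the $X_F(u)$, the edge weights cancel. What remains is the sign $(-1)^{\#\text{edges}+\#\text{faces}}=(-1)^{\#\text{vertices}}=1$. So for all but finitely many $u\in\C$, the $X_F(u)$ are the face weights of a point of $\mathcal L_\Gamma$.

\smallskip
\emph{Step 4: $\psi(t)$ is torsion.}
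By Lemma \ref{lem:zigzag}, we can define $m\in\Z^Z$ by $m_\alpha=f(\rho)/|E_\rho|$ for $\alpha$ of direction $\rho$. Passing to the transported marking leaves $\eta$ unchanged and subtracts $m$ from $D$ of every face. By Lemma \ref{lem:fock}, $\mu_t$ is regular at the points found in Step 3, for all but finitely many $u$, and it replaces $X_F(u)$ by $X_F(\lambda u)$, where $\lambda=q(m)^{-1}$. As $t$ is trivial,
\[
X_F(\lambda u)=X_F(u)\qquad\text{for every face }F.
\]

The form $\epsilon$ is non-zero and has the zig-zag paths in its kernel. So \eqref{eq:span} provides faces with $\epsilon(F,F')\neq0$. By Step 2, the factors in \eqref{eq:soliton} cannot cancel, so this $X_F(u)$ has a zero or a pole in $\C^*$. Multiplication by $\lambda$ preserves the finite set of such zeros and poles, and hence $\lambda$ is a root of unity. Therefore a positive multiple of $m$ lies in $\iota H$, and $f=j(\gamma)$ for some $\gamma\in H\otimes\Q$.

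\smallskip
\emph{Step 5: $\gamma$ is integral.}
Since $j(\gamma)$ is an integer vector, translation by $\gamma$ preserves both line arrangements and adds the integer $y(\gamma)$ to all heights. So it is a symmetry of the fence. It defines an isotopy $t_\gamma:\Gamma\to\Gamma$ with shift $f$.

By Proposition \ref{prop:kernel}, $\mu_{t_\gamma}=\mu_t$, which is the identity. But $\mu_{t_\gamma}$ just permutes the face weights, and these are distinct functions on $\mathcal L_\Gamma$. So $t_\gamma$ fixes every face of $\Gamma$. In the plane, this says that translation by $\gamma-\gamma'$ preserves a bounded face for some $\gamma'\in H$. Hence $\gamma=\gamma'\in H$, and $\psi(t)=0$.
\end{proof}

We can now conclude.

\begin{theorem}\label{thm:main}
If $g>0$, then $\psi$ induces an isomorphism $G_N\cong\Zo/jH$. If $g=0$, it induces an isomorphism
\[
G_N\cong\Zo\big/\{f\in\Zo : |E_\rho| \text{ divides } f(\rho)\text{ for all }\rho\},
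\]
and this group is finite.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:surj}, $\psi$ is surjective. If $g>0$, its kernel is the set of trivial transformations, by Propositions \ref{prop:kernel} and \ref{prop:soliton}. If $g=0$, Lemma \ref{lem:zigzag} shows that the trivial transformations are those whose shift lies in the displayed subgroup. The quotient by that subgroup embeds in $\prod_\rho\Z/|E_\rho|\Z$.
\end{proof}

\begin{example}[Domino-shuffling]\label{eg:domino}
Let $N$ have sides $(1,1)$, $(-1,1)$, $(-1,-1)$, $(1,-1)$, so that $g=1$. Then $jH$ is generated by $(-1,-1,1,1)$ and $(1,-1,-1,1)$, and $G_N\cong\Z\oplus\Z/2\Z$. In Step 1 we may take $(q_1,q_2,q_3,q_4)=(a,b,-a,-b)$, with $a$ and $b$ multiplicatively independent. The shift $(1,-1,0,0)$, which is that of a domino shuffle, acts on the soliton by $u\mapsto ub/a$. The element of order two is the translation by $(\frac12,\frac12)$. It has shift $(0,-1,0,1)$ and acts by $u\mapsto-u$.
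\end{example}

\begin{remark}
In the arXiv version of \cite{GI}, a non-zero torsion element is shown to be non-trivial on the grounds that it permutes the zig-zag paths non-trivially. The element of order two in Example \ref{eg:domino} fixes every zig-zag path, so that argument needs a supplement in general. Step 5 above covers all torsion elements.
\end{remark}

\end{document}
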